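\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\br}{\mathbb{R}}
\newcommand{\modm}{\mathcal{M}}
\newcommand{\mbar}{\overline{\mathcal{M}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\wpl}{\omega_{\mathbf{a}}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{The Weil-Petersson class of hyperbolic cone surfaces\\ via an energy bound}
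\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Anagnostou and Norbury that the
Weil-Petersson form of hyperbolic surfaces with cone angles satisfying
$\theta_j+\theta_k<2\pi$ extends to the Deligne-Mumford compactification as a
closed current of class $2\pi^2\kappa_1-\frac12\sum\theta_j^2\psi_j$. The study
of degenerating hyperbolic surfaces is replaced by two applications of the
inequality $x\leq e^x$. The proof allows cusps, produces bounded potentials and
hence the volume formula, and applies to every Hassett compactification.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\modm_{g,n}$ be the moduli space of smooth genus $g$ curves $C$ with
distinct marked points $p_1,\dots,p_n$. We assume that its dimension $N=3g-3+n$
is positive, since there is nothing to prove for the point $\modm_{0,3}$. To
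angles $\theta_1,\dots,\theta_n\in[0,2\pi)$ attach the weights
$\ba=(a_1,\dots,a_n)$ and the number $A$ given by
\[
a_j=1-\frac{\theta_j}{2\pi}\in(0,1],\qquad A=2\pi\Big(2g-2+\sum_ja_j\Big).
\]
When $A>0$, each pointed curve carries a unique conformal metric $h_\ba|dz|^2$ of
curvature $-1$ with angle $\theta_j$ at $p_j$, and its area is $A$
\cite{HeiCla,McOPoi,TroPre}. In a coordinate centred at $p_j$, the function
$h_\ba$ is comparable to $|z|^{-2a_j}$ if $\theta_j>0$, and to
$|z|^{-2}(\log|z|)^{-2}$ in the case $\theta_j=0$ of a cusp. The norm
\begin{equation}\label{norm}
\|\eta\|_\ba^2=\int_C\frac{|\eta|^2}{h_\ba},\qquad
\eta\in H^0\big(C,K_C^{\otimes2}(p_1+\dots+p_n)\big),
\end{equation}
on the cotangent space of $\modm_{g,n}$ is dual to the generalised
Weil-Petersson metric of Schumacher and Trapani \cite{STrWei}. We write $\wpl$
for the $(1,1)$-form of this metric. Its normalising constant does not depend on
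$\ba$, and is fixed as in \cite{ANoVol} by formula \eqref{fibre} below. The
classical form is $\omega_{\mathrm{WP}}=\omega_{(1,\dots,1)}$.

Wolpert \cite{WolWei,WolHyp} showed that $\omega_{\mathrm{WP}}$ defines a closed
current of class $2\pi^2\kappa_1$ on the Deligne-Mumford compactification
$\mbar_{g,n}$; see \cite{ACoCom} for $n>0$. For surfaces with geodesic boundary
of lengths $L_j$, Mirzakhani \cite{MirWei} found the volume of the moduli space
to be the polynomial
\[
V_{g,n}(L_1,\dots,L_n)=\int_{\mbar_{g,n}}
\exp\Big(2\pi^2\kappa_1+\tfrac12\sum_jL_j^2\psi_j\Big).
\]
Anagnostou and Norbury \cite[Theorem 1.1, Corollary 1.2]{ANoVol} proved the
analogues of these results for cone angles. Our purpose is to give a simpler
proof of their theorem, in the following slightly stronger form.

\begin{theorem}\label{main}
Let $\theta_1,\dots,\theta_n\in[0,2\pi)$ satisfy $\theta_j+\theta_k<2\pi$ for
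all $j\neq k$. Then the extension of $\wpl$ by zero is a closed positive current
on $\mbar_{g,n}$ with bounded local potentials, and
\begin{equation}\label{class}
[\wpl]=2\pi^2\kappa_1-\tfrac12\sum_j\theta_j^2\psi_j\in H^2(\mbar_{g,n},\br).
\end{equation}
\end{theorem}

The addition is the bound on the potentials. It prevents the powers of the
current from carrying mass on the boundary, so the volume can be read from the
class.

\begin{corollary}\label{volume}
Under the same hypothesis,
$\displaystyle\int_{\modm_{g,n}}\exp\wpl=V_{g,n}(i\theta_1,\dots,i\theta_n)$.
\end{corollary}

The proof in \cite{ANoVol} first describes the metric completion of
$\modm_{g,n}$ by nodal hyperbolic surfaces, which requires lower bounds on the
distances between cone points. It then extends $\wpl$ using the asymptotics of
Masur \cite{MasExt} and Wolpert. Finally it identifies the class by an induction
over boundary divisors, based on the calculation of $H^2(\mbar_{g,n})$ in
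\cite{ACoCal} and on separate volume calculations for $\modm_{0,4}$ and
$\modm_{1,1}$. We use none of these steps, and we do not assume Wolpert's
theorem.

Instead we argue as follows. The hypothesis on the angles says that
$K_{X/S}+\sum a_jD_j$ is ample on the fibres of the universal curve
$X\to S=\mbar_{g,n}$, where the $D_j$ are the marked sections. It therefore has a
smooth metric whose curvature $\Theta$ is non-negative on fibres. Over
$\modm_{g,n}$, the fibre integral formula of \cite{STrWei} becomes
\begin{equation}\label{key}
\wpl=\tfrac12\int_{X/S}\Theta^2+\ddb\,\cE,
\end{equation}
where $\cE$ is the energy of the hyperbolic metric relative to the smooth one.
The first term on the right is a closed current on all of $\mbar_{g,n}$ and has
the class \eqref{class}. So the problem is to bound $\cE$. Lemma~\ref{twosided}
bounds it on both sides by quantities in which the hyperbolic metric does not
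appear, and these are estimated by three integrals in one variable.

The same argument treats all angles less than $2\pi$, provided that
$\mbar_{g,n}$ is replaced by Hassett's space $\mbar_{g,\ba}$ of weighted stable
curves \cite{HasMod}. This recovers the class which is described in
\cite{ANoVol} and underlies the wall-crossing formulae of \cite{AMNWei}.

\begin{theorem}\label{hassett}
For any $\ba\in(0,1]^n$ with $A>0$, the extension of $\wpl$ by zero is a closed
positive current on $\mbar_{g,\ba}$ with bounded local potentials. Its class is
$2\pi^2\,\pi_*\big((K_{X/S}+\sum a_jD_j)^2\big)$, where now $\pi:X\to S$ is the
universal curve over $\mbar_{g,\ba}$.
\end{theorem}

The comparison of the hyperbolic metric with a smooth one has a long history. The
identity \eqref{key} is the change of metric formula for Deligne's pairing
\cite{DelDet}, and conical and smooth metrics are compared over the open moduli
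space in \cite{STrWei}. Without cone points, the behaviour at the boundary was
obtained from pointwise estimates for the degenerating metrics by Wolpert
\cite{WolHyp}, and in all dimensions by Song, Sturm and Wang \cite{SSWCon}, who
prove the stronger statement, conjectured in \cite{BGuKah}, that the potentials
are continuous. The closest work is that of Tan, Wang and Zhang \cite{TWZWei}.
They determine the classes for arbitrary cone angles, and the energy used here
appears in their equation (8.1). In their generality fibrewise ampleness can
fail, and the analysis involves a minimisation on the dual graph together with
Poincar\'e and trace inequalities on the thick parts. The lower bound in
Lemma~\ref{twosided} is the classical variational principle for Liouville's
equation, as in \cite{TroPre}, and the pair of bounds is modelled on the duality
between the Ding and Mabuchi functionals \cite{BerThe}. The contribution of this
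paper is the observation that these two bounds, with one explicit test function,
suffice for the whole boundary analysis.

Section~\ref{sec:metrics} states the result that we need from \cite{STrWei},
which concerns smooth curves only, and constructs the smooth metric. The energy
is bounded in Section~\ref{sec:energy}. The theorems and the corollary are
deduced in Section~\ref{sec:ext} using standard facts about plurisubharmonic
functions. A routine approximation argument is given in Appendix~\ref{app}.

\section{Metrics on the universal curve}\label{sec:metrics}

Until Section~\ref{sec:hassett} we assume the hypothesis of Theorem~\ref{main},
which reads $a_j+a_k>1$ for $j\neq k$. Let $\pi:X\to S=\mbar_{g,n}$ be the
universal curve and $K=K_{X/S}$ its relative dualising sheaf. Put $D=\sum D_j$
and $\ba\cdot D=\sum a_jD_j$.

The spaces $X$ and $S$ are compact complex orbifolds, and local statements refer
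to orbifold charts. Thus $U$ will denote a small polydisc in the base of a
Kuranishi family and $X_U$ the complex manifold over it. The map $\pi$ is a
submersion except at the nodes. There it has the form
$(x,y,s')\mapsto(xy,s')$, and $K$ is generated by $dx/x=-dy/y$. We write
$\int_{X/S}$ for the pushforward of forms as currents. It commutes with
$\partial$ and $\bar\partial$, induces $\pi_*$ in cohomology, and is integration
along the fibres over $\modm_{g,n}$.

\subsection{Hyperbolic metrics}

The following result is also the starting point of the calculations in
\cite{ANoVol}.

\begin{theorem}[{\cite[Theorem 2.3 and Section 5]{STrWei}}]\label{ST}
Suppose that $0<a_j<1$ for all $j$ and $A>0$. Over $\modm_{g,n}$ the metrics
$h_\ba$ form a smooth family away from $D$, with the following properties.
\begin{enumerate}
\item[(i)] There is $p>1$ such that, in coordinates $(z,s)$ with
$D_j=\{z=0\}$ and $s$ a coordinate on the base,
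$s\mapsto\log\big(|z|^{2a_j}h_\ba(z,s)\big)$ is a smooth map to the Sobolev space
$W^{2,p}$ of a disc about $z=0$.
\item[(ii)] The generalised Weil-Petersson form is the fibre integral
\begin{equation}\label{fibre}
\wpl=\tfrac12\int_{X/S}(\ddb\log h_\ba)^2,
\end{equation}
taken over the complement of $D$.
\end{enumerate}
\end{theorem}

Cusps are excluded from Theorem~\ref{ST}. We reach them by scaling the weights,
using a continuity property which also goes back to \cite{STrWei}.

\begin{lemma}\label{limit}
We have $0\leq\omega_{\lambda\ba}\leq\omega_{\mathrm{WP}}$ for $\lambda<1$ close
to $1$, and $\omega_{\lambda\ba}\to\wpl$ pointwise as $\lambda\uparrow1$. Hence
$\wpl$ has locally bounded coefficients on $\modm_{g,n}$, and the convergence
holds there in the sense of currents.
\end{lemma}

\begin{proof}
Suppose that $b_j<b_j'\leq1$ for all $j$. Then $w=\log(h_\bb/h_{\bb'})$ tends to
$-\infty$ at the marked points, so it attains a maximum elsewhere on $C$. At the
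maximum, the curvature equation gives $\frac12(h_\bb-h_{\bb'})=w_{z\bar z}\leq0$.
Thus $h_\bb\leq h_{\bb'}$ everywhere, and $\omega_\bb\leq\omega_{\bb'}$ by
\eqref{norm} and duality.

In particular $h_{\lambda\ba}$ increases to a limit which is at most $h_\ba$. The
limit has area $A$, so it equals $h_\ba$ almost everywhere. By dominated
convergence $\|\eta\|_{\lambda\ba}\to\|\eta\|_\ba$, and so the dual norms
converge.
\end{proof}

\subsection{Reference metrics}

\begin{definition}
A {\em reference metric} of weight $\ba\in\br^n$ is a family $\mu$ of area forms
on the fibres of $\pi$, defined away from nodes and marked points, which near
every point of $X$ has the form
\begin{equation}\label{ref}
\mu=e^{\varphi}\prod_j|z_j|^{-2a_j}\cdot\tfrac i2\,\zeta\wedge\bar\zeta .
\end{equation}
Here $\varphi$ is a smooth function, $\zeta$ is a local generator of $K$ and
$z_j$ is a local equation for $D_j$. The {\em curvature} of $\mu$ is
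$\Theta=\ddb\varphi$. We call $\mu$ {\em semipositive} if the restriction of
$\Theta$ to each fibre is non-negative.
\end{definition}

In other words, $e^{-\varphi}$ is a smooth Hermitian metric on the $\br$-line
bundle $K+\ba\cdot D$. So $\Theta$ is a smooth closed form on all of $X$, with
\begin{equation}\label{theta}
[\Theta]=2\pi(K+\ba\cdot D),\qquad\int_C\Theta=A\quad\text{for each fibre }C.
\end{equation}
The next lemma is where the hypothesis on the angles is used.

\begin{lemma}\label{positive}
If $a_j>0$ for all $j$ and $a_j+a_k>1$ for all $j\neq k$, then $A>0$ and there is
a semipositive reference metric of weight $\ba$.
\end{lemma}

\begin{proof}
Consider a component of the normalisation of a stable curve, of genus $g'$, with
$m$ preimages of nodes and with marked points indexed by $J$. The degree of
$K+\ba\cdot D$ on it is $d+\sum_{j\in J}a_j$, where $d=2g'-2+m$. If $d=0$ then
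$|J|\geq1$ and if $d=-1$ then $|J|\geq2$, by stability. If $d=-2$ then
$|J|=n\geq4$. So the degree is always positive.

If $\ba$ is rational, it follows that $K+\ba\cdot D$ is relatively ample. Some
positive multiple of it is then generated by finitely many sections over $X_U$,
and pulling back the Fubini-Study metric gives a semipositive reference metric
over $U$. Now semipositivity is preserved by weighted geometric means whose
exponents are constant along fibres, because the curvatures on each fibre are
averaged. We may therefore average over the finite group of each chart, and patch
with a partition of unity on $S$.

The conditions on $\ba$ are open in $\br^n$. So a general $\ba$ is a convex
combination of rational solutions, and we take one more geometric mean.
\end{proof}

\section{Energy of the hyperbolic metric}\label{sec:energy}

In this section we prove that \eqref{key} holds with a bounded function $\cE$.

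\subsection{The energy functional}

Let $\mu$ be a semipositive reference metric of weight $\ba$, and write
$\Theta[f]=\Theta+\ddb f$. For real functions of class $W^{1,2}$ on a smooth
fibre $C$, define
\[
\cD(f,f')=\tfrac12\int_Cdf\wedge*df',\qquad E(f)=\int_Cf\,\Theta-\tfrac12\cD(f,f).
\]
On a compact surface $W^{2,p}\subset C^0\cap W^{1,2}$ for $p>1$, and
$W^{1,2}\subset L^q$ for all finite $q$. Hence, by density of smooth functions,
Stokes' formula
\begin{equation}\label{stokes}
\int_Cf'\,\ddb f=-\cD(f,f')
\end{equation}
holds for $f\in W^{2,p}$ and $f'\in W^{1,2}$. In particular
$E(f)=\frac12\int_Cf(\Theta+\Theta[f])$ for $f\in W^{2,p}$.

If $f$ is a smooth function on $X_U$, then $E(f)$ is a function on the set of
smooth fibres. The singular fibres form a null set, so pushing forward the
identity $\Theta[f]^2-\Theta^2=\ddb\big(f(\Theta+\Theta[f])\big)$ gives
\begin{equation}\label{change}
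\tfrac12\int_{X/S}\Theta[f]^2=\tfrac12\int_{X/S}\Theta^2+\ddb E(f)
\end{equation}
as currents on $U$, whether or not $U$ meets the boundary.

For the rest of this subsection suppose that all $a_j<1$. Over $\modm_{g,n}$,
write the hyperbolic area form as $e^u\mu$. By \eqref{ref} we have
$\Theta[u]=\ddb\log h_\ba$ away from $D$. By Theorem~\ref{ST}(i) the restriction
of $u$ to a fibre $C$ lies in $W^{2,p}$, and the condition of curvature $-1$ is
Liouville's equation
\begin{equation}\label{liouville}
\Theta[u]=e^u\mu\quad\text{on }C.
\end{equation}
Theorem~\ref{ST}(i) also allows us to take $f=u$ in \eqref{change}, as is checked
in Appendix~\ref{app}. Together with \eqref{fibre} this gives
\begin{equation}\label{interior}
\wpl=\tfrac12\int_{X/S}\Theta^2+\ddb E(u)\quad\text{on }\modm_{g,n}.
\end{equation}

\begin{lemma}\label{twosided}
For every smooth fibre $C$ and every $v\in W^{1,2}(C)$,
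\[
E(v)-\int_Ce^v\mu\ \leq\ E(u)\ \leq\ A\,\sup_C\frac{\Theta}{\mu}.
\]
\end{lemma}

\begin{proof}
Since $\Theta\geq0$ on $C$ and $\int_Ce^u\mu=A$,
\[
E(u)\leq\int_Cu\,\Theta\leq\int_Ce^u\,\Theta\leq A\,\sup_C\frac\Theta\mu.
\]
Now put $w=v-u$. Expanding $E(u+w)$ and using \eqref{stokes} and
\eqref{liouville},
\[
E(v)-E(u)=\int_Cw\,e^u\mu-\tfrac12\cD(w,w)\leq\int_Ce^w e^u\mu=\int_Ce^v\mu.
\qedhere
\]
\end{proof}

\subsection{Bounds near nodes and marked points}

We now allow cusps. Fix $\lambda_0<1$ so close to $1$ that Lemma~\ref{positive}
applies to $\lambda_0\ba$, and choose semipositive reference metrics of weights
$\lambda_0\ba$ and $\ba$. Their weighted geometric means are semipositive
reference metrics $\mu_\lambda$ of weight $\lambda\ba$, for
$\lambda_0\leq\lambda\leq1$. The local functions $\varphi$ in \eqref{ref}, and
hence the curvatures $\Theta_\lambda$, are affine in $\lambda$. For $\lambda<1$
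there are no cusps, so the previous subsection applies to $\mu_\lambda$. Let
$\cE_\lambda$ be the resulting function $E(u)$ on $\modm_{g,n}$.

\begin{proposition}\label{bounded}
The functions $\cE_\lambda$ are bounded on $\modm_{g,n}$, uniformly for
$\lambda_0\leq\lambda<1$.
\end{proposition}

\begin{proof}
Since $S$ is compact, it suffices to work over a small chart $U$ about an
arbitrary stable curve. We write $c$ for positive constants which depend neither
on $\lambda$ nor on the point of $U$.

After rescaling coordinates and shrinking $U$, we have disjoint neighbourhoods
$\{|x|,|y|\leq1\}$ of the nodes and $\{|z|\leq1\}$ of the sections
$D_j=\{z=0\}$. They meet a smooth fibre $C$ in a fixed number of {\em thin
pieces}
\[
\{|y|\leq|x|\leq1\},\qquad\{|x|\leq|y|\leq1\},\qquad\{|z|\leq1\}.
\]
On these use the coordinate $x$, $y$ or $z$ respectively, and write it as
$e^{-r+i\vartheta}$ with $r\geq0$. Then on each thin piece
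\begin{equation}\label{thin}
0\leq\Theta_\lambda\leq c\,e^{-2r}dr\,d\vartheta,\qquad
c^{-1}e^{-2r}dr\,d\vartheta\leq\mu_\lambda\leq c\,dr\,d\vartheta .
\end{equation}
The first estimate holds because $\Theta_\lambda$ is smooth on $X$ and
$e^{-2r}dr\,d\vartheta$ is the Euclidean area form of the coordinate; near a node
we use that $|dy|=|y/x|\,|dx|\leq|dx|$ on $C$ where $|y|\leq|x|$, and
symmetrically. The second holds because, by \eqref{ref}, $\mu_\lambda$ is
comparable to $dr\,d\vartheta$ near a node and to
$e^{-2(1-\lambda a_j)r}dr\,d\vartheta$ near $D_j$.

The rest of $C$ stays in a compact set which avoids the nodes and $D$. There
$\Theta_\lambda\leq c\mu_\lambda$, and its $\mu_\lambda$-area is at most $c$. With
\eqref{thin} we get $\Theta_\lambda\leq c\mu_\lambda$ on all of $C$, so
$\cE_\lambda\leq c$ by Lemma~\ref{twosided}.

For the lower bound, define
\[
v=-2\log(1+r)\ \text{ on the thin pieces},\qquad v=0\ \text{ elsewhere}.
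\]
Away from the marked points $v$ is continuous and piecewise smooth. By
\eqref{thin}, the contributions of a thin piece to $\int_C|v|\,\Theta_\lambda$,
to $\cD(v,v)$ and to $\int_Ce^v\mu_\lambda$ are at most $c$ times the convergent
integrals
\[
\int_0^\infty e^{-2r}\log(1+r)\,dr,\qquad
\int_0^\infty\Big(\frac{2}{1+r}\Big)^2dr,\qquad
\int_0^\infty\frac{dr}{(1+r)^2}.
\]
In particular $v\in W^{1,2}(C)$, as the limit of the Lipschitz functions
$\max(v,-k)$, and Lemma~\ref{twosided} gives $\cE_\lambda\geq-c$.
\end{proof}

From now on $\Theta=\Theta_1$ is the curvature of the reference metric of weight
$\ba$.

\begin{corollary}\label{potential}
There is $\cE\in L^\infty(\modm_{g,n})$ such that \eqref{key} holds on
$\modm_{g,n}$ in the sense of currents.
\end{corollary}

\begin{proof}
By \eqref{interior},
$\omega_{\lambda\ba}=\frac12\int_{X/S}\Theta_\lambda^2+\ddb\,\cE_\lambda$ for
$\lambda<1$. By Proposition~\ref{bounded}, $\cE_\lambda$ has a weak-$*$ limit
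$\cE$ in $L^\infty$ along some sequence $\lambda\uparrow1$. The other two terms
converge by Lemma~\ref{limit} and because $\Theta_\lambda$ is affine in
$\lambda$.
\end{proof}

\section{Extension of the Weil-Petersson form}\label{sec:ext}

We use the following standard facts, in which $\Delta$ is a proper analytic
subset of a polydisc $U$; see \cite{BTaNew} and \cite[Chapters I and III]{DemCom}.
\begin{enumerate}
\item[(I)] If $P\in L^\infty(U)$ is real and $\ddb P\geq0$ on
$U\setminus\Delta$, then $P$ agrees almost everywhere with a bounded
plurisubharmonic function on $U$.
\item[(II)] If $P$ is bounded and plurisubharmonic and $T=\ddb P$, then the
currents $T^k:=\ddb(P\,T^{k-1})$, $k\geq1$, are closed and positive, depend only
on $T$, and have no mass on $\Delta$. On an open set where $T$ has locally
bounded coefficients they are the pointwise powers of $T$.
\end{enumerate}

\subsection{The class and the volume}

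\begin{proof}[Proof of Theorem~\ref{main}]
The boundary $\Delta=S\setminus\modm_{g,n}$ is a null set, so
$\cE\in L^\infty(S)$ and
\[
T=\tfrac12\int_{X/S}\Theta^2+\ddb\,\cE
\]
is a closed current on $S$. It extends $\wpl$ by Corollary~\ref{potential}, and
by \eqref{theta} its class is
\begin{equation}\label{push}
[T]=2\pi^2\,\pi_*\big((K+\ba\cdot D)^2\big).
\end{equation}
Write $K+\ba\cdot D=(K+D)-\sum_j\frac{\theta_j}{2\pi}D_j$. The sections $D_j$ are
disjoint, and $K+D$ is trivial along each of them by the residue map. By
definition $\kappa_1=\pi_*((K+D)^2)$ and $\psi_j=\pi_*(K\cdot D_j)$, so that
$\pi_*(D_j^2)=-\psi_j$. Therefore
$[T]=2\pi^2\kappa_1-\frac12\sum_j\theta_j^2\psi_j$.

It remains to see that $T$ is positive, has bounded potentials and is the
extension by zero. Work over a small chart $U$. Near each node
$\Theta=\ddb\varphi$, so by cutting off $-\varphi$ we obtain a smooth function
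$f$ on $X_U$ such that $\Theta[f]$ vanishes near the critical set of $\pi$. Then
$\frac12\int_{X/S}\Theta[f]^2$ is a smooth closed $(1,1)$-form on $U$, hence
equal to $\ddb\rho$ with $\rho$ smooth. In
\[
2E(f)=\int_Cf\,\Theta+\int_Cf\,\Theta[f]
\]
the first term is at most $A\sup|f|$ in absolute value and the second is smooth
on $U$. By \eqref{change}, after shrinking $U$,
\[
T=\ddb P,\qquad P=\rho-E(f)+\cE\in L^\infty(U).
\]
Since $T=\wpl\geq0$ off $\Delta$, we may take $P$ to be plurisubharmonic by (I).
By (II), $T$ has no mass on $\Delta$, so it is the extension of $\wpl$ by zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{volume}]
The local potentials of $T$ differ by pluriharmonic functions. Patching them with
a partition of unity gives $T=\gamma+\ddb Q$, with $\gamma$ a smooth closed form
and $Q$ a bounded function which differs from each local potential by a smooth
function. Then $T^k=\gamma\wedge T^{k-1}+\ddb(Q\,T^{k-1})$, so $[T^k]=[T]^k$ by
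induction. By (II) and Lemma~\ref{limit},
\[
\int_{\modm_{g,n}}\wpl^N=\int_ST^N
=\int_{\mbar_{g,n}}\Big(2\pi^2\kappa_1-\tfrac12\sum_j\theta_j^2\psi_j\Big)^N.
\]
Dividing by $N!$ gives the result.
\end{proof}

\subsection{Hassett compactifications}\label{sec:hassett}

Now let $\ba\in(0,1]^n$ be arbitrary with $A>0$. The space $\mbar_{g,\ba}$
parametrises nodal curves with smooth marked points such that
$K_C+\sum a_jp_j$ has positive degree on every component, and such that
coinciding points have total weight at most $1$. These conditions do not change
when the weights are decreased slightly, so the construction of \cite{HasMod} for
rational weights covers real ones. The result is a compact complex orbifold in
which the complement of $\modm_{g,n}$ is a proper analytic subset, and its
universal curve has the same local form at the nodes as before.

\begin{proof}[Proof of Theorem~\ref{hassett}]
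Repeat the argument with $S=\mbar_{g,\ba}$, leaving the class in the form
\eqref{push}. There are two changes.

First, the positivity of degrees in Lemma~\ref{positive} now holds by definition.
It persists for all nearby weights, including $\lambda_0\ba$, so the construction
of the reference metrics applies.

Second, in Proposition~\ref{bounded} several sections $D_j=\{z=q_j(s)\}$,
$j\in J$, may meet on the central fibre. Shrink $U$ so that $|q_j-q_k|\leq1$ for
$j,k\in J$. Take as thin pieces the sets
\[
\Big\{z:\ |z-q_j|=\min_{k\in J}|z-q_k|\leq1\Big\},\qquad j\in J,
\]
with coordinates $z-q_j=e^{-r+i\vartheta}$. On such a piece
$e^{-r}\leq|z-q_k|\leq2$ for all $k\in J$. Since $\sum_{k\in J}\lambda a_k\leq1$,
\[
\tfrac14\leq\prod_{k\in J}|z-q_k|^{-2\lambda a_k}\leq e^{2r},
\]
so \eqref{thin} still holds. The functions $r$ agree where two pieces meet, so
$v$ is still continuous away from the marked points. The rest of the proof is
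unchanged.
\end{proof}

\begin{remark}
The proof of Corollary~\ref{volume} also applies on $\mbar_{g,\ba}$. For example,
take $g=0$ and $\ba=(1,1,a_3,a_4)$ with $a_3+a_4\leq1$. The fibres are chains of
rational curves joining $p_1$ to $p_2$, so $K+D_1+D_2$ is trivial. Hence
$D_3^2=D_4^2=0$, while $D_3\cdot D_4=1$. The volume is therefore
$4\pi^2a_3a_4=(2\pi-\theta_3)(2\pi-\theta_4)$, in agreement with the example in
the introduction of \cite{ANoVol}.
\end{remark}

\appendix

\section{Smoothing along the marked sections}\label{app}

In this appendix we check that \eqref{change} holds over $\modm_{g,n}$ for $f=u$,
when all $a_j<1$. Work over a small chart $U$ of $\modm_{g,n}$, with coordinates
$(z,s)$ near each $D_j$ as in Theorem~\ref{ST}(i). Let $\chi(z)$ be a cut-off
function supported in the coordinate disc and equal to $1$ near $0$. Near each
$D_j$ write $u=(1-\chi)u+\chi u$, and replace $\chi u$ by its convolution in $z$
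with a mollifier of radius $\epsilon$. This gives a smooth function $u_\epsilon$
on $X_U$, to which \eqref{change} applies.

As $\epsilon\to0$ we have $u_\epsilon\to u$ smoothly on compact sets disjoint
from $D$. On the coordinate discs, $u_\epsilon$ and its derivatives in the base
directions converge in $W^{2,p}$, hence in $C^0$ and $W^{1,2}$, locally uniformly
in $s$. It follows that $E(u_\epsilon)\to E(u)$ locally uniformly. Over a disc,
the coefficients of $\int_{X/S}\Theta[u_\epsilon]^2$ are constant multiples of
the integrals of
\[
\phi_{z\bar z}\,\phi_{s_k\bar s_l}-\phi_{s_k\bar z}\,\phi_{z\bar s_l},
\qquad\phi=\varphi+u_\epsilon .
\]
The factors of the first product converge in $L^p$ and $C^0$, and both factors of
the second converge in $L^2$. Hence
$\int_{X/S}\Theta[u_\epsilon]^2\to\int_{X/S}\Theta[u]^2$ locally uniformly, where
the last integral is taken over the complement of $D$. So \eqref{change} passes
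to the limit.

\end{document}
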